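\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\acts}{\curvearrowright}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
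\DeclareMathOperator{\err}{err}

\title{Orbit equivalence and mixing of all orders for free group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A20, 37A25, 28D15}

\begin{document}

\begin{abstract}
We show that every free ergodic probability-measure-preserving (pmp) action of a free group has the same orbits as a free action that is mixing of all orders. This answers a question of Tucker-Drob and strengthens Wr\'obel's theorem, which gives total weak mixing. The result holds for all free products of infinite amenable groups, and each orbit equivalence class of free ergodic actions meets Tikhonov's Polish space of mixing actions in a dense set.

The action is a limit of random rearrangements of the orbits of the free factors. Each rearrangement is derandomized on a window that reaches the scale at which the next one takes effect.
\end{abstract}

\maketitle

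\section{Introduction}

A pmp action $\beta:\Gamma\acts(X,\mu)$ of a countably infinite group is \textbf{mixing of all orders} if for every $r\ge2$ and all measurable sets $A_1,\dots,A_r$,
\[
\mu\bigl(\beta(g_1)A_1\cap\dots\cap\beta(g_r)A_r\bigr)\longrightarrow\mu(A_1)\cdots\mu(A_r)
\]
as $g_j^{-1}g_l\to\infty$ for all $j\ne l$. It is \textbf{mixing} if this holds for $r=2$. A mixing action is \textbf{totally weak mixing}, meaning that every infinite subgroup acts weakly mixingly. We write $\cR_\beta$ for the orbit equivalence relation of $\beta$.

Let $n\in\bN\cup\{\infty\}$. Free pmp actions of the free group $\bF_n$ generate treeable relations of cost $n$ \cite{Gaboriau}, and all ergodic treeable relations of cost $n$ arise in this way \cite{Hjorth}. One can ask how much mixing the generating action can be given. Miller and Tserunyan \cite{MT} made each free generator ergodic, and Dai \cite{Dai} treated some further words. Wr\'obel \cite[Theorem 1.1]{Wrobel} made the action totally weak mixing, and recorded Tucker-Drob's question of whether it can be made mixing \cite[Question 1.2]{Wrobel}. We show that it can, to all orders and for a larger class of groups.

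\begin{thm}\label{thm:main}
Let $n\in\bN\cup\{\infty\}$ and let $\Gamma$ be a free product of $n$ countably infinite amenable groups, for instance $\Gamma=\bF_n$. For every free ergodic pmp action $\alpha:\Gamma\acts(X,\mu)$ there is a free pmp action $\beta:\Gamma\acts(X,\mu)$ which is mixing of all orders and satisfies $\cR_\beta=\cR_\alpha$.

In fact, every ergodic treeable pmp equivalence relation of cost $n$ is generated by a free action of $\Gamma$ that is mixing of all orders.
\end{thm}

If every free factor already acts ergodically, then $\beta$ can be taken uniformly close to $\alpha$ and with the same orbits on each factor (Theorem \ref{thm:local}). This has a consequence for the space of mixing actions, whose relation to orbit equivalence is also raised in \cite{Wrobel}. Tikhonov \cite{Tikhonov} showed that this space is Polish in the \textbf{leash topology}, in which correlations are compared uniformly over the whole group. Each orbit equivalence class is dense in it.

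\begin{thm}\label{thm:dense}
Let $\Gamma$ be as in Theorem \ref{thm:main} and let $\cR$ be an ergodic treeable pmp equivalence relation of cost $n$ on $(X,\mu)$. For every mixing action $\gamma:\Gamma\acts(X,\mu)$, all measurable sets $A_1,\dots,A_q$ and every $\eps>0$, there is a free action $\beta$, mixing of all orders, such that $\cR_\beta=\cR$ and
\[
\sup_{g\in\Gamma}\ \max_{j,l}\ \bigl|\mu(\beta(g)A_j\cap A_l)-\mu(\gamma(g)A_j\cap A_l)\bigr|<\eps.
\]
\end{thm}

Here is an outline of the proof. By \cite{MT} we may assume that each free factor acts ergodically. Using independent random labels, we cut the orbits of each factor into large finite tiles and shuffle tiles of the same shape over long distances. A short word is unlikely to leave its tiles. A word outside some finite set $W$ is very likely to do so, and it then loses track of its starting point. The set $W$ depends on the tiles, but not on the action or on the length of the shuffle. The random labels can be imitated by functions on $X$, though only for the words in a finite window. We therefore choose the tiles of stage $k+1$ \emph{before} removing the randomness from stage $k$, and let the window of stage $k$ be the set $W$ of stage $k+1$. Every long word is then decorrelated at some stage. A shuffle essentially either leaves a correlation alone or destroys it, so later stages cannot undo this. The work is in Lemma \ref{lem:step}, which describes one stage.

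Several ingredients come from earlier work. Perturbing an action along an ergodic hyperfinite free factor, at pseudorandom locations, is the method of \cite{Wrobel}, which builds on the edge slidings of \cite{MT}. There the perturbation handles one word at a time and the proof ends with Baire category, whereas mixing requires control of all long words at once. The imitation of random labels is due to Ab\'ert and Weiss \cite{AW}; see also \cite{TD}. Randomizing at a sequence of scales to obtain mixing goes back to Ornstein \cite{Ornstein}. Theorem \ref{thm:dense} is an analogue for the leash topology of Bowen's theorem that orbit equivalence classes of free actions of free groups are weakly dense \cite{Bowen}. Bowen's proof also rearranges each generator within its own orbits, and Moriyama \cite{Moriyama} extended his theorem to free products of infinite abelian groups.

Our argument needs ergodic free factors, so it does not settle the following.

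\begin{question}
Is every free ergodic pmp action of $\mathrm{PSL}_2(\bZ)$, or of a closed hyperbolic surface group, orbit equivalent to a mixing action of the same group?
\end{question}

\section{Preliminaries}

In what follows $(X,\mu)$ is a standard nonatomic probability space, null sets are ignored, and $\Gamma=\ast_{i\in I}\Gamma_i$, where $\abs I=n$ and each $\Gamma_i$ is countably infinite and amenable. Each $g\ne e$ is uniquely a reduced word $s_\ell\cdots s_1$. Its \textbf{syllables} $s_j$ are nontrivial elements of the factors, with consecutive syllables in different factors.

\subsection{Correlations}
Let $\cB$ be the set of measurable functions $f:X\to[-1,1]$ with $\int f\,d\mu=0$. A \textbf{pattern} is a family $f=(f_g)_{g\in F}$ in $\cB$ indexed by a nonempty finite set $F\subseteq\Gamma$. It is an \textbf{$(r,\cF)$-pattern} if $\abs F\le r$ and every $f_g$ belongs to $\cF\subseteq\cB$. For a pmp action $\beta$ and a finite set $W\subseteq\Gamma$ containing $e$, put
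\[
M_\beta(f)=\int_X\prod_{g\in F}f_g(\beta(g)x)\,d\mu(x),\qquad
\norm f_{\beta,W}=\max_{\substack{\emptyset\ne B\subseteq F\\ BB^{-1}\subseteq W}}\abs{M_\beta(f|_B)}.
\]
Both quantities are unchanged when the index set is translated on the right, and the second is nondecreasing in $W$. Call $f$ \textbf{$W$-separated} if $gh^{-1}\notin W$ for all distinct $g,h\in F$. In that case only singletons occur in the maximum, so $\norm f_{\beta,W}=0$.

\begin{prop}\label{prop:criterion}
Let $\cF_1\subseteq\cF_2\subseteq\cdots$ have $L^1$-dense union in $\cB$ and let $\delta_k\to0$. Suppose that for each $k$ there is a finite set $W_k$ such that $\abs{M_\beta(f)}\le\delta_k$ for every $W_k$-separated $(k+1,\cF_k)$-pattern $f$. Then $\beta$ is mixing of all orders.
\end{prop}

\begin{proof}
Replacing an entry $f_g$ by $f_g'\in\cB$ changes $M_\beta(f)$ by at most $\norm{f_g-f_g'}_1$. Hence for all $f_1,\dots,f_r\in\cB$ the integral of $\prod_jf_j\circ\beta(g_j^{-1})$ tends to $0$ as $g_j^{-1}g_l\to\infty$ for $j\ne l$. Now write $\ind_{A_j}=\mu(A_j)+(\ind_{A_j}-\mu(A_j))$ and expand the product.
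\end{proof}

\subsection{Full groups and free products}
The \textbf{full group} $[\cR]$ of a countable pmp equivalence relation consists of the elements of $\Aut(X,\mu)$ whose graphs lie in $\cR$. It is a topological group, complete in the \textbf{uniform metric} $d_u(S,T)=\mu\{x:Sx\ne Tx\}$. If $\cR$ is ergodic, then $[\cR]$ is weakly dense in $\Aut(X,\mu)$, and any two sets of equal measure are matched by a partial isomorphism with graph in $\cR$; see \cite[Section 3]{Kechris}. We use two further theorems.
\begin{itemize}[leftmargin=*]
\item (Dye \cite{Dye}, Ornstein--Weiss \cite{OW}.) The orbit relation of a pmp action of a countable amenable group is hyperfinite, that is, an increasing union of finite Borel equivalence relations. Any two ergodic hyperfinite pmp relations on $(X,\mu)$ are isomorphic.
\item (Miller--Tserunyan \cite[Theorem 1.3]{MT}.) Every ergodic treeable pmp relation of cost $n$ is generated by a free action of $\bF_n$ in which each free generator is ergodic.
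\end{itemize}

Call a pmp action $\alpha$ of $\Gamma$ \textbf{admissible} if it is free and each restriction $\alpha|_{\Gamma_i}$ is ergodic. For such $\alpha$, let $\cA(\alpha)$ be the set of pmp actions $\beta$ of $\Gamma$ such that, for each $i$, the restriction $\beta|_{\Gamma_i}$ is free and has the same orbits as $\alpha|_{\Gamma_i}$.

\begin{lemma}\label{lem:free}
Let $\alpha$ be a free pmp action of $\Gamma$. Let $\beta$ be a pmp action such that, for every $i$, the restriction $\beta|_{\Gamma_i}$ is free and $\beta(\Gamma_i)\subseteq[\cR_{\alpha|_{\Gamma_i}}]$. If $s_\ell\cdots s_1$ is reduced, then for almost every $x$,
\[
\beta(s_\ell\cdots s_1)x=\alpha(s'_\ell\cdots s'_1)x
\]
for some nontrivial $s_j'$ in the same factor as $s_j$. In particular $\beta$ is free.
\end{lemma}

\begin{proof}
Apply the syllables one at a time. Each $\beta(s_j)$ moves almost every point to a different point in its orbit under the corresponding factor of $\alpha$.
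\end{proof}

So if $\alpha$ is admissible and $\beta\in\cA(\alpha)$, then $\beta$ is admissible, $\cR_\beta=\cR_\alpha$ and $\cA(\beta)=\cA(\alpha)$.

\subsection{Removing randomness}
Let $\Sigma=\{0,1\}^\bN$ carry the coin-tossing measure, and let $\Omega=(\Sigma\times\Sigma)^{I\times\Gamma}$ carry the product measure $\bP$. The group acts freely on $(\Omega,\bP)$ by $(g\omega)(i,h)=\omega(i,hg)$. Suppose that for each $i$ we are given an element $\phi_i$ of the full group of $\Gamma_i\acts\Omega$. Define an action $b$ of $\Gamma$ on $\Omega$ and a cocycle $c:\Gamma\times\Omega\to\Gamma$ by
\begin{equation}\label{eq:b}
b(s)=\phi_i\,s\,\phi_i^{-1}\quad(s\in\Gamma_i),\qquad b(g)\omega=c(g,\omega)\omega\quad(g\in\Gamma).
\end{equation}
By Lemma \ref{lem:free}, $b$ is free. It has the same orbits as the shift, so $c(\cdot,\omega)$ is a bijection of $\Gamma$. For an action $\alpha$ and a pattern $f=(f_g)_{g\in F}$, put
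\[
M_{\alpha,c}(f)=\int_\Omega\int_X\prod_{g\in F}f_g\bigl(\alpha(c(g,\omega))x\bigr)\,d\mu(x)\,d\bP(\omega).
\]
The next lemma is the form of the Ab\'ert--Weiss argument that we need.

\begin{lemma}\label{lem:derandom}
Let $\alpha$ be admissible and let $c$ be as in \eqref{eq:b}. There are actions $\beta_t\in\cA(\alpha)$, $t\in\bN$, with cocycles $c_t$ defined by $\beta_t(g)x=\alpha(c_t(g,x))x$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item for each finite $F\subseteq\Gamma$, the law of $c_t(\cdot,x)|_F$ converges in total variation to the law of $c(\cdot,\omega)|_F$;
\item $M_{\beta_t}(f)\to M_{\alpha,c}(f)$ for each pattern $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find equivariant Borel maps $\rho_t:X\to\Omega$ such that
\begin{equation}\label{eq:AW}
\mu(A\cap\rho_t^{-1}C)\to\mu(A)\bP(C)\quad\text{for all measurable }A\subseteq X\text{ and clopen }C\subseteq\Omega.
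\end{equation}
Take a refining sequence of finite Borel partitions of $X$ that separates points. Give the atoms of the $t$-th partition independent random labels in $(\Sigma\times\Sigma)^I$, distributed according to the product measure. Let $\rho_t(x)(\cdot,g)$ be the label of the atom containing $\alpha(g)x$. A clopen set $C$ depends only on the coordinates in $I\times F$ for some finite $F$. For almost every pair $(x,x')$, the $2\abs F$ points $\alpha(g)x,\alpha(g)x'$ with $g\in F$ lie in different atoms once $t$ is large. Thus the first two moments of the random variable $\mu(A\cap\rho_t^{-1}C)$ converge to $\mu(A)\bP(C)$ and its square. Along a subsequence we get almost sure convergence for all clopen $C$ and a countable dense family of sets $A$. Fixing a typical choice of labels gives \eqref{eq:AW}.

Say that a sequence of sets $A_t\subseteq X$ \textbf{tracks} a measurable set $C\subseteq\Omega$ if for every $\delta>0$ there is a clopen $C'$ with $\bP(C\triangle C')<\delta$ and $\limsup_t\mu(A_t\triangle\rho_t^{-1}C')<\delta$. Every $C$ is tracked by some sequence: choose clopen sets $C_m$ with $\bP(C\triangle C_m)<2^{-m}$ and put $A_t=\rho_t^{-1}C_{m(t)}$, with $m(t)\to\infty$ slowly enough. Tracking is preserved by finite Boolean operations and by translations. By \eqref{eq:AW}, it implies
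\begin{equation}\label{eq:track}
\int_{A_t}h\,d\mu\to\bP(C)\int_Xh\,d\mu\qquad(h\in L^\infty(X)).
\end{equation}
We also have the following.
\begin{itemize}
\item[$(*)$] Let $(C_l)$ be a countable partition of $\Omega$. Suppose that for each $t$ the sets $A_{l,t}$ are pairwise disjoint, and that $A_{l,t}\supseteq A'_{l,t}$, where $(A'_{l,t})_t$ tracks $C_l$. Then $\bigcup_{l\in J}A_{l,t}$ tracks $\bigcup_{l\in J}C_l$ for every set $J$ of indices.
\end{itemize}
Indeed, finitely many of the $C_l$ cover all but $\delta$ of $\Omega$, and for large $t$ the corresponding sets $A'_{l,t}$ cover all but $2\delta$ of $X$.

Say that a sequence $T_t\in[\cR_\alpha]$ tracks an element $T$ of the full group of the shift if, for every $k\in\Gamma$, the sets $\{x:T_tx=\alpha(k)x\}$ track $\{\omega:T\omega=k\omega\}$. This is preserved by inverses. By $(*)$ it is also preserved by products, since $\{ST=k\}$ is the disjoint union of the sets $\{T=l\}\cap l^{-1}\{S=l'\}$ over all pairs with $l'l=k$.

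Fix $i$. The sets $C_k=\{\omega:\phi_i\omega=k\omega\}$, $k\in\Gamma_i$, partition $\Omega$, and so do the sets $kC_k$. Let $(A_{k,t})_t$ track $C_k$. Enumerate $\Gamma_i$, and for each $k'$ preceding $k$ remove $A_{k',t}\cup\alpha(k^{-1}k')A_{k',t}$ from $A_{k,t}$. For fixed $k$, the part removed has measure tending to $0$. The sets $A_{k,t}$ are now pairwise disjoint, as are the sets $\alpha(k)A_{k,t}$. By ergodicity, the partial injection equal to $\alpha(k)$ on $A_{k,t}$ extends to some $\phi_{i,t}\in[\cR_{\alpha|_{\Gamma_i}}]$. By $(*)$, the sequence $\phi_{i,t}$ tracks $\phi_i$.

Define $\beta_t\in\cA(\alpha)$ by $\beta_t(s)=\phi_{i,t}\alpha(s)\phi_{i,t}^{-1}$ for $s\in\Gamma_i$. Then $\beta_t(g)$ tracks $b(g)$ for every $g\in\Gamma$. So for each $a\in\Gamma^F$, the sets $X_{a,t}=\{x:c_t(\cdot,x)|_F=a\}$ track $\{\omega:c(\cdot,\omega)|_F=a\}$. As $\Gamma^F$ is countable, this gives (i). For (ii), write
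\[
M_{\beta_t}(f)=\sum_{a\in\Gamma^F}\int_{X_{a,t}}\prod_{g\in F}f_g\circ\alpha(a(g))\,d\mu.
\]
The terms converge by \eqref{eq:track}, and the tails are uniformly small by (i).
\end{proof}

\section{Shuffling tiles}

This section proves the following lemma. The order of its quantifiers is essential: $W$ is chosen before $\alpha$, and $V$ is chosen before $W'$.

\begin{lemma}\label{lem:step}
Let $K\subseteq\Gamma$ be finite, $r\ge2$ and $\eps>0$. There is a finite set $W\subseteq\Gamma$ containing $e$ with the following property. For every admissible $\alpha$ and all finite sets $\cF\subseteq\cB$ and $U\subseteq\Gamma$, there is a finite $V\subseteq\Gamma$ such that, for every finite $W'\subseteq\Gamma$ containing $e$, some $\beta\in\cA(\alpha)$ satisfies
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu\{x:\beta(g)x=\alpha(g)x\text{ for all }g\in K\}>1-\eps$;
\item $\mu\{x:\alpha(U)x\subseteq\beta(V)x\}>1-\eps$;
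\item $\norm f_{\beta,W'}\le\norm f_{\alpha,W}+\eps$ for every $(r,\cF)$-pattern $f$.
\end{enumerate}
\end{lemma}

Fix $K$, $r$ and $\eps$ for the rest of the section.

\subsection{The tiles}
Let $(Y_i,\nu_i)$ be the Bernoulli shift $\Sigma^{\Gamma_i}$ of $\Gamma_i$. Restricting $\omega\in\Omega$ to $\{i\}\times\Gamma_i$ gives a $\Gamma_i$-equivariant map $\pi_i:\Omega\to Y_i\times Y_i$, whose first component we call $y_i(\omega)$. Write the orbit relation of $Y_i$ as an increasing union of finite Borel equivalence relations $E_{i,m}$, $m\in\bN$.

Let $N\ge1$ bound the total number of syllables in the elements of $K$. We choose Borel equivalence relations $E_i$, each contained in some $E_{i,m}$, a finite symmetric set $D\subseteq\Gamma$ containing $e$, and $\kappa\in(0,1)$ such that, for all $i$:
\begin{enumerate}[label=(T\arabic*)]
\item $\nu_i\{y:(y,sy)\notin E_i\}<\eps/N$ whenever $s\in\Gamma_i$ is a syllable of an element of $K$;
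\item if $s\in\Gamma_i$ and $(y,sy)\in E_i$, then $s\in D$;
\item $\nu_i\{y:[y]_{E_i}=\{y\}\}\ge\kappa$.
\end{enumerate}
If no syllable of an element of $K$ lies in $\Gamma_i$, let $E_i$ be equality. For each of the finitely many other $i$, start from a relation $E_{i,m}$ satisfying (T1). If $D$ is large, the classes violating (T2) have small total measure. Break into singletons all classes in an $E_{i,m}$-invariant set of small positive measure containing these.

The classes of $E_i$ are called \textbf{tiles}. For $s\in\Gamma_i$, we say that $\omega$ and $s\omega$ lie in the same \textbf{$i$-tile} if $(y_i(\omega),sy_i(\omega))\in E_i$. Fix $L\ge1$ with $r(1-\kappa)^L<\eps/4$, and put
\[
W=D^{2L}.
\]
Nothing so far depends on an action on $X$.

\subsection{The shuffle}
Now fix an admissible $\alpha$ and a finite set $\cF\subseteq\cB$. Let $\cH$ be the finite set of functions $\prod_{g\in B}f_g\circ\alpha(g)$ with $B\subseteq D^L$ and $f_g\in\cF$.

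Choose a base point in each tile in a Borel way. A tile with base point $y_0$ has the form $Ty_0$ with $T\subseteq D\cap\Gamma_i$. We call $T$ its \textbf{shape} and $(T,t)$ the \textbf{type} of the point $ty_0$. There are finitely many types. For $m$ so large that $E_i\subseteq E_{i,m}$, let
\[
P_{i,m}(y)=\{k\in\Gamma_i:(y,ky)\in E_{i,m}\text{ and }ky\text{ has the same type as }y\},
\]
and define on $X\times Y_i$
\[
\err_{i,m}(x,y)=\frac{2r}{\abs{P_{i,m}(y)}}+\max_{h\in\cH}\Bigl|\frac1{\abs{P_{i,m}(y)}}\sum_{k\in P_{i,m}(y)}h(\alpha(k)x)-\int h\,d\mu\Bigr|.
\]

\begin{lemma}\label{lem:ergodic}
For each $i$, we have $\int\err_{i,m}\,d(\mu\otimes\nu_i)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The diagonal action of $\Gamma_i$ on $X\times Y_i$ is ergodic, since $\alpha|_{\Gamma_i}$ is ergodic and the shift is mixing. The relations $E_{i,m}$ lift to finite relations increasing to its orbit relation. By the reverse martingale theorem, the averages of a bounded function over the lifted classes converge almost everywhere to its integral. Let $Q\subseteq Y_i$ be the set of points of a given type, and suppose $\nu_i(Q)>0$. Applying this to $h\otimes\ind_Q$ and $1\otimes\ind_Q$ and dividing, we see that the second term of $\err_{i,m}$ tends to $0$ almost everywhere on $X\times Q$. So does the first, because almost every orbit meets $Q$ in an infinite set. Bounded convergence finishes the proof.
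\end{proof}

For each $i$, fix $m=m_i$ with $\int\err_{i,m}<\eps/(4rL)$, and abbreviate $P_i=P_{i,m}$ and $\err_i=\err_{i,m}$. A \textbf{pool} is the set of all tiles of one shape inside one $E_{i,m}$-class.

Given $(y,y')\in Y_i\times Y_i$, we define a permutation $\sigma=\sigma_{y,y'}$ of $\Gamma_i$. Consider a pool in the orbit of $y$, with shape $T$. List its base points as $k_1y,\dots,k_py$, in increasing order for a fixed Borel linear order on $Y_i$. Let $\tau$ be the permutation for which $y'(k_{\tau(1)})<\dots<y'(k_{\tau(p)})$ lexicographically, and set
\[
\sigma(tk_j)=tk_{\tau(j)}\qquad(t\in T,\ 1\le j\le p).
\]
Given $y$, the permutations $\tau$ of the different pools are independent and uniformly distributed. The construction is equivariant: $\sigma_{sy,sy'}(k)=\sigma_{y,y'}(ks)s^{-1}$. Hence the map $\phi_i(\omega)=\sigma_{\pi_i(\omega)}(e)\,\omega$ satisfies
\begin{equation}\label{eq:phi}
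\phi_i(k\omega)=\sigma_{\pi_i(\omega)}(k)\,\omega\qquad(k\in\Gamma_i),
\end{equation}
and so belongs to the full group of $\Gamma_i\acts\Omega$.

Let $b$ and $c$ be given by \eqref{eq:b}. For $s\in\Gamma_i$, the value $c(s,\omega)$ depends only on $\pi_i(\omega)$. The maps $\phi_i^{\pm1}$ send $i$-tiles onto $i$-tiles, and they commute with the shift inside each $i$-tile. Consequently, for $s\in\Gamma_i$,
\begin{equation}\label{eq:intact}
\omega,\,b(s)\omega\text{ lie in one $i$-tile}\iff\omega,\,s\omega\text{ lie in one $i$-tile}\ \Longrightarrow\ c(s,\omega)=s.
\end{equation}

\subsection{Correlations after shuffling}

\begin{lemma}\label{lem:key}
For every $(r,\cF)$-pattern $f$, we have $\abs{M_{\alpha,c}(f)}\le\norm f_{\alpha,W}+\eps/2$.
\end{lemma}

\begin{proof}
Let $f=(f_g)_{g\in F}$. For $(x,\omega)\in X\times\Omega$ and $g\in\Gamma$, write
\[
(x_g,\omega_g)=\bigl(\alpha(c(g,\omega))x,\ b(g)\omega\bigr).
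\]
This defines a pmp action of $\Gamma$ on $X\times\Omega$, and $M_{\alpha,c}(f)$ is the integral of $\Psi=\prod_{g\in F}f_g(x_g)$.

\smallskip\noindent\emph{Step 1: paths.} If $hg^{-1}=s_\ell\cdots s_1$ is reduced, the \textbf{path} from $g$ to $h$ is the sequence $u_0=g$, $u_j=s_ju_{j-1}$. These paths are the geodesics of the Bass--Serre tree, in which each element of $\Gamma$ is joined to the cosets $\Gamma_ig$ containing it. Call a step from $u$ to $su$, with $s\in\Gamma_i$, \textbf{intact} if $\omega_u$ and $\omega_{su}$ lie in the same $i$-tile. By \eqref{eq:intact} and (T2), if the path from $g$ to $h$ consists of $\ell$ intact steps, then
\begin{equation}\label{eq:follow}
x_h=\alpha(hg^{-1})x_g\qquad\text{and}\qquad hg^{-1}\in D^\ell.
\end{equation}

A given path begins with $L$ intact steps with probability at most $(1-\kappa)^L$. To see this, use invariance to assume that it starts at $e$, and let $s_j\in\Gamma_{i_j}$. By \eqref{eq:intact} and induction, the event is that $u_{j-1}\omega$ and $u_j\omega$ lie in the same $i_j$-tile for each $j\le L$. These $L$ conditions depend on the coordinates of $\omega$ in the pairwise disjoint sets $\{i_j\}\times\Gamma_{i_j}u_j$. So they are independent, and each has probability at most $1-\kappa$ by (T3).

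\smallskip\noindent\emph{Step 2: splitting into events.} Fix $o\in F$ and consider the paths from the points of $F$ to $o$. Let $\cG$ be the event that none of them begins with $L$ intact steps. Then $\bP(\cG)>1-\eps/4$.

Let $\cG_*\subseteq\cG$ be the event that all steps of all these paths are intact. If $\bP(\cG_*)>0$, then $F\subseteq D^Lo$ by \eqref{eq:follow}, so $FF^{-1}\subseteq W$. On $\cG_*$ we have $\Psi=\prod_gf_g(\alpha(go^{-1})x_o)$, and $x_o$ has law $\mu$ and is independent of $\omega$. Therefore
\begin{equation}\label{eq:star}
\Bigl|\int_{\cG_*}\Psi\Bigr|=\bP(\cG_*)\abs{M_\alpha(f)}\le\bP(\cG_*)\norm f_{\alpha,W}.
\end{equation}

On $\cG\setminus\cG_*$, consider the steps of these paths that are not intact, and choose one whose initial point $u$ is farthest from $o$, breaking ties by a fixed rule. Let $\cG_u$ be the event that $u$ is chosen. The steps preceding $u$ on its path are intact, so $u$ is among the first $L$ points of one of at most $r$ paths. Thus at most $rL$ of the events $\cG_u$ are nonempty. The chosen step is the first step of the path from $u$ to $o$. Let $\Gamma_i$ be the factor containing its syllable, so that $i$ is determined by $u$. We claim that
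\begin{equation}\label{eq:claim}
\Bigl|\int_{\cG_u}\Psi\Bigr|\le\bP(\cG_u)\norm f_{\alpha,W}+\int\err_i\,d(\mu\otimes\nu_i).
\end{equation}
Summing \eqref{eq:star} and \eqref{eq:claim} then gives
\[
\abs{M_{\alpha,c}(f)}\le\frac\eps4+\norm f_{\alpha,W}+rL\cdot\frac\eps{4rL},
\]
as required. It remains to prove \eqref{eq:claim}. Replacing $F$ by $Fu^{-1}$ and $(x,\omega)$ by $(x_u,\omega_u)$, we may assume that $u=e$.

\smallskip\noindent\emph{Step 3: independence of the branches.} Let $\Gamma'$ consist of $e$ and the reduced words whose rightmost syllable is not in $\Gamma_i$. Then $\Gamma$ is the disjoint union of the \textbf{branches} $\Gamma'k$, $k\in\Gamma_i$. Put $J=(I\times\Gamma')\setminus\{(i,e)\}$ and $q(\omega)=\omega|_J$. The variables $\pi_i(\omega)$ and $q(k\omega)$, $k\in\Gamma_i$, read pairwise disjoint sets of coordinates, so they are independent.

For $w\in\Gamma'$, the value $c(w,\omega)$ is a function of $q(\omega)$, and so is $\pi_j(b(w)\omega)$ whenever $(j,w)\in J$. This follows by induction on the length of $w$. Indeed, by Lemma \ref{lem:free} the syllables of $c(w,\omega)$ lie in the same factors as those of $w$. So for $(j,w)\in J$, the set $\{j\}\times\Gamma_jc(w,\omega)$ read by $\pi_j(b(w)\omega)$ lies in $J$. For $s\in\Gamma_j$, we then use $c(sw,\omega)=c(s,b(w)\omega)c(w,\omega)$.

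Now make the measure-preserving change of variables
\[
(x,\omega)=\bigl(\alpha(\sigma(e))\bar x,\ \phi_i(\bar\omega)\bigr),\qquad\text{where }\pi_i(\bar\omega)=(y,y')\text{ and }\sigma=\sigma_{y,y'}.
\]
By \eqref{eq:b} and \eqref{eq:phi},
\[
\omega_k=\phi_i(k\bar\omega)=\sigma(k)\bar\omega\qquad\text{and}\qquad x_k=\alpha(\sigma(k))\bar x\qquad(k\in\Gamma_i).
\]
Put $\zeta_k=q(\omega_k)=q(\sigma(k)\bar\omega)$. The variables $q(k\bar\omega)$ are independent and identically distributed, they are independent of $(\bar x,y,y')$, and $\sigma$ is a permutation determined by $(y,y')$. Hence the family $\zeta=(\zeta_k)_{k\in\Gamma_i}$ is independent of $(\bar x,y,y')$.

A step from $k$ to $k'$ inside $\Gamma_i$ is intact exactly when $(ky,k'y)\in E_i$. Any other step lies inside a branch $\Gamma'k$, and $\zeta_k$ determines whether it is intact. So $\cG_e$ is determined by $(y,\zeta)$. Also, for $g=wk\in\Gamma'k$, the point $x_g=\alpha(c(w,\omega_k))x_k$ is determined by $\bar x$, $\zeta_k$ and $\sigma(k)$.

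\smallskip\noindent\emph{Step 4: averaging over the position of one tile.} Let
\[
S=\{k\in\Gamma_i:(y,ky)\in E_i\},\qquad B=F\cap\Gamma'S,
\]
and work on $\cG_e$. Then $B\neq\emptyset$, since some path from $F$ to $o$ passes through $e$. The root $o$ lies in a branch $\Gamma'k_0$, and $k_0\notin S$ because the step from $e$ to $k_0$ is not intact. If $g\in F\cap\Gamma'k$ with $k\in S$, then the path from $g$ to $o$ passes through $k$ and then $k_0$. The points $k$ and $e$ are equally far from $o$, so the steps from $g$ to $k$ are intact by the choice of $u=e$. There are fewer than $L$ of them, by the definition of $\cG$. Either $k=e$ or the step from $k$ to $e$ is intact. So \eqref{eq:follow} gives $g\in D^L$ and $x_g=\alpha(g)x_e$. Thus $BB^{-1}\subseteq W$, and
\[
\prod_{g\in B}f_g(x_g)=h\bigl(\alpha(\sigma(e))\bar x\bigr),\qquad\text{where }h=\prod_{g\in B}f_g\circ\alpha(g)\in\cH.
\]

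Condition on $\bar x$, $y$, $\zeta$, and the values $\sigma(k)$ for those $k\in\Gamma_i\setminus S$ whose branch meets $F$. On $\cG_e$ there are fewer than $r$ such $k$. By Step 3, these data determine $\cG_e$, $B$, $h$ and the product $\prod_{g\in F\setminus B}f_g(x_g)$, which has absolute value at most $1$. Of the uniformly random permutations defining $\sigma$, they reveal only the images of fewer than $r$ tiles, none of which is the tile of $y$. So, conditionally, $\sigma(e)$ is uniformly distributed on $P_i(y)$ with fewer than $r$ elements removed. Removing these elements changes an average of numbers in $[-1,1]$ by at most $2r/\abs{P_i(y)}$. Hence the conditional expectation of $h(\alpha(\sigma(e))\bar x)$ is within $\err_i(\bar x,y)$ of $\int h\,d\mu=M_\alpha(f|_B)$. Since $\abs{M_\alpha(f|_B)}\le\norm f_{\alpha,W}$, integrating over $\cG_e$ proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
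Let $W$ be as above and, given $\alpha$ and $\cF$, let $c$ be the cocycle constructed above. By (T1), \eqref{eq:intact} and a union bound over the syllables,
\[
\bP\{\omega:c(g,\omega)=g\text{ for all }g\in K\}>1-\eps.
\]
Since $c(\cdot,\omega)$ is onto, there is a finite $V$ with $\bP\{\omega:U\subseteq c(V,\omega)\}>1-\eps$.

Let $\beta_t$ be given by Lemma \ref{lem:derandom}. By part (i) of that lemma, $\beta_t$ satisfies (a) and (b) for all large $t$. Now let $W'$ be given. Up to right translation, there are only finitely many $(r,\cF)$-patterns $f'$ whose index set $B$ satisfies $BB^{-1}\subseteq W'$. By part (ii) and Lemma \ref{lem:key}, for large $t$ all of them satisfy $\abs{M_{\beta_t}(f')}\le\norm{f'}_{\alpha,W}+\eps$. Applying this to the restrictions $f'=f|_B$ of an arbitrary $(r,\cF)$-pattern $f$, and using $\norm{f|_B}_{\alpha,W}\le\norm f_{\alpha,W}$, gives (c).
\end{proof}

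\section{Mixing in the limit}

Both theorems of the introduction follow from the next one.

\begin{thm}\label{thm:local}
For every finite $K\subseteq\Gamma$ and $\eps>0$ there is a finite $W\subseteq\Gamma$ with the following property. For every admissible $\alpha$ and every finite $\cF\subseteq\cB$, there is $\beta\in\cA(\alpha)$ which is mixing of all orders, satisfies $d_u(\beta(g),\alpha(g))<\eps$ for $g\in K$, and satisfies
\begin{equation}\label{eq:cov}
\Bigl|\int(f\circ\beta(g))f'\,d\mu\Bigr|\le\eps+\ind_W(g)\Bigl|\int(f\circ\alpha(g))f'\,d\mu\Bigr|
\end{equation}
for all $g\in\Gamma$ and $f,f'\in\cF$.
\end{thm}

\begin{proof}
Put $\eps_k=2^{-k-1}\eps$ and $K_1=K$. Let $W=W_1$ be the set given by Lemma \ref{lem:step} for $(K_1,2,\eps_1)$. Given $\alpha$ and $\cF$, choose finite sets $\cF=\cF_1\subseteq\cF_2\subseteq\cdots$ with $L^1$-dense union in $\cB$, and finite sets $\Delta_1\subseteq\Delta_2\subseteq\cdots$ exhausting $\Gamma$. Put $\beta_0=\alpha$.

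At the start of stage $k\ge1$ we have an action $\beta_{k-1}\in\cA(\alpha)$, a finite set $K_k$, and a set $W_k$ as in Lemma \ref{lem:step} for $(K_k,k+1,\eps_k)$. We make the following choices, in order.
\begin{enumerate}[label=(\arabic*)]
\item Choose a finite $U_k$ with $\mu\{x:\alpha(\Delta_k)x\subseteq\beta_{k-1}(U_k)x\}>1-\eps_k$. This is possible because $\beta_{k-1}$ and $\alpha$ have the same orbits.
\item Let $V_k$ be the set given by Lemma \ref{lem:step} for $\beta_{k-1}$, $\cF_k$ and $U_k$.
\item Put $K_{k+1}=K_k\cup V_k\cup\Delta_k$, and let $W_{k+1}$ be given by Lemma \ref{lem:step} for $(K_{k+1},k+2,\eps_{k+1})$. The lemma remains true when $W$ is enlarged, so we may assume $\Delta_k\subseteq W_{k+1}$.
\item Complete the application of the lemma begun in (2) with $W'=W_{k+1}$. This gives $\beta_k\in\cA(\alpha)$.
\end{enumerate}

\smallskip\noindent\emph{Convergence.} Each $g$ lies in $K_k$ for all large $k$, so by (a) the sequence $\beta_k(g)$ converges in $d_u$ to some $\beta(g)$. The limit $\beta$ is a pmp action with $\beta(\Gamma_i)\subseteq[\cR_{\alpha|_{\Gamma_i}}]$. It is free, being a uniform limit of free actions. For $g\in K$ we have $d_u(\beta(g),\alpha(g))\le\sum_k\eps_k<\eps$.

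\smallskip\noindent\emph{Orbits.} By (1) and (b), we have $\alpha(\Delta_k)x\subseteq\beta_k(V_k)x$ outside a set of measure $2\eps_k$. Since $V_k\subseteq K_j$ for all $j>k$, (a) shows that $\beta(V_k)x=\beta_k(V_k)x$ outside a set of measure $\sum_{j>k}\eps_j=\eps_k$. Letting $k\to\infty$ gives $\cR_\alpha\subseteq\cR_\beta$. Moreover, if $\alpha(s)x=\beta(g)x$ with $s\in\Gamma_i$, then $g\in\Gamma_i$ by Lemma \ref{lem:free}. Thus $\beta\in\cA(\alpha)$.

\smallskip\noindent\emph{Mixing.} Let $f=(f_g)_{g\in F}$ be a $(k+1,\cF_k)$-pattern. By (c),
\[
\norm f_{\beta_j,W_{j+1}}\le\norm f_{\beta_{j-1},W_j}+\eps_j\qquad\text{for every }j\ge k.
\]
For large $j$ we have $FF^{-1}\subseteq W_{j+1}$, and hence $\abs{M_{\beta_j}(f)}\le\norm f_{\beta_j,W_{j+1}}$. Since $M_{\beta_j}(f)\to M_\beta(f)$, summing these inequalities gives
\begin{equation}\label{eq:final}
\abs{M_\beta(f)}\le\norm f_{\beta_{k-1},W_k}+2\eps_k.
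\end{equation}
If $f$ is $W_k$-separated, the first term on the right vanishes. So $\beta$ is mixing of all orders by Proposition \ref{prop:criterion}. Finally, \eqref{eq:cov} is trivial for $g=e$, and for $g\ne e$ it follows from \eqref{eq:final} with $k=1$ and $F=\{e,g\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cR$ be ergodic and treeable of cost $n$. By the theorem of Miller and Tserunyan, $\cR$ is generated by a free action of $\bF_n$ whose generators have ergodic orbit relations $\cR_i$, $i\in I$. By the theorems of Dye and Ornstein--Weiss, each $\cR_i$ is generated by a free action of $\Gamma_i$. These combine to an action of $\Gamma$ generating $\cR$. It is free by the argument of Lemma \ref{lem:free}, and hence admissible. Theorem \ref{thm:local} now gives a free action generating $\cR$ that is mixing of all orders.

For the first assertion, let $\alpha$ be a free ergodic action of $\Gamma$. Each relation $\cR_{\alpha|_{\Gamma_i}}$ is hyperfinite with infinite classes, so it is generated by an aperiodic transformation. These transformations generate a free action of $\bF_n$ with the same orbits as $\alpha$. So $\cR_\alpha$ is treeable, and it has cost $n$ by \cite[Th\'eor\`eme IV.1]{Gaboriau}. The previous paragraph applies.
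\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $\delta=\eps/5$ and $\cF=\{\ind_{A_j}-\mu(A_j):j\le q\}$. For an action $\beta$, let $\Theta_\beta(g)$ be the matrix with entries $\mu(\beta(g)^{-1}A_j\cap A_l)-\mu(A_j)\mu(A_l)$, equipped with the maximum norm. Its entries are the integrals on the left of \eqref{eq:cov}. Since $\gamma$ is mixing, there is a finite $K$ with $\norm{\Theta_\gamma(g)}<\delta$ for $g\notin K$. Let $W$ be given by Theorem \ref{thm:local} for $K$ and $\delta$.

We first find an admissible $\alpha$ with $\cR_\alpha=\cR$ and $\norm{\Theta_\alpha-\Theta_\gamma}<\delta$ on $K\cup W$. The product of $\gamma$ with the shift on $\Omega$ is free and mixing. Transport it to $X$ by an isomorphism carrying each $A_j\times\Omega$ to $A_j$. This does not change $\Theta_\gamma$, so we may assume that $\gamma$ is free, and hence admissible. Let $\cR_i$ be as in the previous proof. By the theorems of Dye and Ornstein--Weiss, there are $\theta_i\in\Aut(X,\mu)$ such that $\theta_i\gamma|_{\Gamma_i}\theta_i^{-1}$ generates $\cR_i$. This remains true if $\theta_i$ is multiplied on the left by an element of the weakly dense subgroup $[\cR_i]$. So the $\theta_i$ can be taken as close to the identity as we like in the weak topology. The action defined by $\alpha(s)=\theta_i\gamma(s)\theta_i^{-1}$ for $s\in\Gamma_i$ then has the required properties.

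Let $\beta\in\cA(\alpha)$ be given by Theorem \ref{thm:local}. If $g\in K$, then
\[
\norm{\Theta_\beta(g)-\Theta_\gamma(g)}\le d_u(\beta(g),\alpha(g))+\delta<2\delta.
\]
If $g\notin K$, then $\ind_W(g)\norm{\Theta_\alpha(g)}<2\delta$, so \eqref{eq:cov} gives $\norm{\Theta_\beta(g)}<3\delta$. Hence $\norm{\Theta_\beta(g)-\Theta_\gamma(g)}<4\delta$. In both cases the difference is below $4\eps/5$.
\end{proof}

\begin{remark}
For $n\ge2$, the conclusion of Theorem \ref{thm:main} cannot be strengthened to Bernoullicity, or to any other property that implies strong ergodicity. Strong ergodicity depends only on the orbit relation, and $\Gamma$ has free ergodic actions without it. An example is the product of a Bernoulli shift of $\Gamma$ with a free ergodic action of the amenable quotient $\Gamma_1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} M.~Ab\'ert and B.~Weiss, \emph{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 323--333.

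\bibitem{Bowen} L.~Bowen, \emph{Weak density of orbit equivalence classes of free group actions}, Groups Geom. Dyn. \textbf{9} (2015), 811--830.

\bibitem{Dai} W.~Dai, Ph.D. thesis, Theorems 4.2.1 and 4.2.9, as described in \cite[Section 1]{Wrobel}.

\bibitem{Dye} H.~A.~Dye, \emph{On groups of measure preserving transformations. I}, Amer. J. Math. \textbf{81} (1959), 119--159.

\bibitem{Gaboriau} D.~Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. \textbf{139} (2000), 41--98.

\bibitem{Hjorth} G.~Hjorth, \emph{A lemma for cost attained}, Ann. Pure Appl. Logic \textbf{143} (2006), 87--102.

\bibitem{Kechris} A.~S.~Kechris, \emph{Global aspects of ergodic group actions}, Math. Surveys Monogr. 160, Amer. Math. Soc., 2010.

\bibitem{MT} B.~D.~Miller and A.~Tserunyan, \emph{Edge sliding and ergodic hyperfinite decomposition}, arXiv:1704.06019.

\bibitem{Moriyama} T.~Moriyama, \emph{Weak density of orbit equivalence classes and free products of infinite abelian groups}, arXiv:1902.07886.

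\bibitem{Ornstein} D.~S.~Ornstein, \emph{On the root problem in ergodic theory}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol.~II, 1972, 347--356.

\bibitem{OW} D.~S.~Ornstein and B.~Weiss, \emph{Ergodic theory of amenable group actions. I: The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 161--164.

\bibitem{Tikhonov} S.~V.~Tikhonov, \emph{Complete metric on mixing actions of general groups}, arXiv:1207.5255.

\bibitem{TD} R.~D.~Tucker-Drob, \emph{Weak equivalence and non-classifiability of measure preserving actions}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 293--336.

\bibitem{Wrobel} K.~Wr\'obel, \emph{Orbit equivalence and total weak mixing of free group actions}, arXiv:2608.20165.

\end{thebibliography}

\end{document}
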